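\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Psef}{Psef}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Rational curves on Calabi-Yau manifolds]{On Oguiso's conjecture and rational curves on Calabi-Yau manifolds of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an irreducible Calabi-Yau manifold of dimension $n$ carrying a non-zero nef non-ample divisor contains a rational curve as soon as its Picard number exceeds $n/3$. The divisor is not needed if $n$ is odd, or if the Picard number also exceeds $4$.
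\end{abstract}
\maketitle

\section{Introduction}

In this paper a Calabi-Yau manifold is a complex projective manifold $X$, of dimension $n>0$, such that $K_X\simeq\cO_X$ and $\pi_1(X)$ is finite. We call it \emph{irreducible} if its universal cover is not a product, which is automatic for threefolds. Every Calabi-Yau manifold is expected to contain a rational curve, and this is known for $n=2$ \cite{MM83}.

For threefolds, Wilson \cite{Wil89} and Heath-Brown and Wilson \cite{HBW92} obtained rational curves when the Picard number $\rho(X)$ is greater than $13$. Peternell \cite{Pet91} and Oguiso \cite{Ogu93} obtained them from a non-zero effective non-ample divisor, and this led to the following question.

\begin{conjecture}[Oguiso \cite{Ogu93}]\label{conj}
A Calabi-Yau threefold on which some non-zero nef divisor fails to be ample contains a rational curve.
\end{conjecture}

Diverio and Ferretti \cite{DF14} proved this for $\rho(X)>4$. Liu and Svaldi \cite{LS22}, after Lazi\'c, Oguiso and Peternell \cite{LOP20}, proved it for $c_3(X)\ne0$. The whole conjecture now follows by combining \cite{Pet91,Ogu93} with the semiampleness theorem of OpenAI \cite{OAI26}.

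Semiampleness leaves two difficulties. It gives nothing when the boundary of the nef cone has no rational ray. Moreover, in higher dimension a fibration does not visibly produce a rational curve. The closest results there concern elliptic fibrations and abelian fibrations over curves, and are due to Diverio, Fontanari and Martinelli \cite{DFM19} and to Anella \cite{Ane18}. We prove the following.

\begin{theorem}\label{main}
Let $X$ be an irreducible Calabi-Yau manifold of dimension $n$ with $\rho(X)>n/3$. Then $X$ contains a rational curve in each of the following cases:
\begin{itemize}
\item[(i)] $X$ carries a non-zero nef non-ample divisor;
\item[(ii)] $n$ is odd;
\item[(iii)] $\rho(X)>4$.
\end{itemize}
\end{theorem}

Thus each of the two hypotheses of Diverio and Ferretti suffices on its own: the divisor up to dimension $5$, and the inequality $\rho(X)>4$ up to dimension $14$. Without irreducibility we obtain:

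\begin{corollary}\label{cor}
A Calabi-Yau manifold $X$ of dimension $n$ contains a rational curve in each of the following cases:
\begin{itemize}
\item[(i)] $n\le5$ and $X$ carries a non-zero nef non-ample divisor;
\item[(ii)] $n\in\{3,5\}$ and $\rho(X)\ge2$;
\item[(iii)] $\rho(X)>n$.
\end{itemize}
\end{corollary}

Both statements come from a description of the cases that remain.

\begin{theorem}\label{structure}
Let $X$ be a simply connected irreducible Calabi-Yau manifold of dimension $n$ without rational curves. Then $X$ is of one of two types.
\begin{itemize}
\item[(P)] The nef cone is rational polyhedral with at most $n/3$ facets. In particular $\rho(X)\le n/3$.
\item[(Q)] The dimension $n\ge4$ is even and $2\le\rho(X)\le4$. The top intersection form is proportional to $q^{n/2}$, where $q$ is a rational quadratic form of signature $(1,\rho(X)-1)$ with no non-trivial rational zero. The ample cone is a component of $\{q>0\}$.
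\end{itemize}
\end{theorem}

We do not exclude these two types, so the general existence problem stays open. Extending Corollary \ref{cor}(i) to $n=6$ is already equivalent to finding a rational curve on every Calabi-Yau threefold (Section \ref{sec:last}).

The results above use the preprint \cite{OAI26}, in the form of Theorem \ref{abundance}. The main new step, Theorem \ref{short}, deals with irrational nef classes and is independent of it.

The general plan, which is to study rational points on the null cone and to conclude with Meyer's theorem, is that of \cite{Wil89,DF14}. Comparing the forms $x^n$ and $c_2(X)\cdot x^{n-2}$ is an idea used by Oguiso for automorphisms \cite{Ogu14}. Twisted cotangent bundles were studied in the hyperk\"ahler case in \cite{AH21}. Our differentiation of auxiliary sections is in the spirit of \cite{EKL95}, and the count of facets is in that of \cite{Wis91}.

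\subsection{Notation and conventions}
We write $N^1(X)$ for the real N\'eron-Severi space, and $\Nef(X)\subseteq\Psef(X)$ for the nef and pseudoeffective cones. As in \cite{DF14}, $\mathcal B_X=\partial\Nef(X)$ is the nef boundary and $\mathcal N_X=\{x^n=0\}$ is the null cone. Classes are real and divisors are integral, unless otherwise stated. ``Non-zero'' means numerically non-zero. We fix an ample divisor $H$. The numerical dimension $\nu(\alpha)$ of a nef class is characterized by $(\alpha+tH)^n\asymp t^{n-\nu(\alpha)}$ as $t\to0^+$.

By \cite{Yau78,Bea83}, a projective manifold with trivial canonical bundle has a finite \'etale cover which is a product of an abelian variety and of simply connected irreducible Calabi-Yau manifolds. The latter factors are unique up to order. Each is either hyperk\"ahler or \emph{strict}, that is, of holonomy $SU(n)$ with $n\ge3$. On a strict manifold, all the bundles $S^m\Omega_X$ are stable for every polarization, and $c_2(X)\cdot L^{n-2}>0$ for $L$ ample. Also, $c_2(X)$ is non-negative on products of nef classes \cite{Miy87}.

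Standard facts on positivity and on pairs are taken from \cite{Laz04,KM98}. We often use Siu's criterion: if $x,y$ are nef and $x^n>n\,x^{n-1}\cdot y$, then $x-y$ is big. We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

\section{Fibrations in the absence of rational curves}\label{sec:fib}

We start from two known results. The first is the special case of the generalised abundance theorem that we need. For hyperk\"ahler manifolds see also \cite{EM26}.

\begin{theorem}[OpenAI \cite{OAI26}]\label{abundance}
On a projective manifold with trivial canonical bundle, every nef $\Q$-divisor is numerically equivalent to a semiample one.
\end{theorem}

\begin{proposition}[Diverio--Ferretti {\cite[Proposition 2.1]{DF14}}]\label{nefpsef}
If a projective manifold $X$ has trivial canonical bundle and no rational curves, then $\Nef(X)=\Psef(X)$ and $\mathcal B_X\subseteq\mathcal N_X$.
\end{proposition}

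For the rest of this section, $X$ is a simply connected Calabi-Yau manifold without rational curves. Thus big classes on $X$ are ample, and pseudoeffective $\Q$-divisors are semiample.

A \emph{fibration} is a surjective morphism $f\colon X\to Y$ with connected fibers, where $Y$ is normal and projective and $\dim Y<n$. We allow $Y$ to be a point. Put $K=\C(Y)$, let $F$ be the geometric generic fiber, and let $d=\dim F$. Through an isomorphism $\overline K\simeq\C$, we view $F$ as a complex projective manifold. It has trivial canonical bundle and no rational curves.

Take a cover which splits $F$, pass to its Galois closure over the generic fiber $X_K$, and enlarge the field of constants. We get a connected finite \'etale Galois cover $V\to X_K$, with group $G$, such that
\begin{equation}\label{split}
V\simeq\mathcal A\times F_1\times\dots\times F_k
\end{equation}
over a finite Galois extension $K'$ of $K$. Here $\mathcal A$ is an abelian variety, and geometrically the $F_i$ are simply connected irreducible Calabi-Yau manifolds. We may assume that all their line bundles are defined over $K'$. The group $G$ acts semilinearly on $V$.

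\begin{lemma}\label{noabelian}
We have $\mathcal A=0$. Hence $F$ is a Calabi-Yau manifold and $d\ge3$.
\end{lemma}

\begin{proof}
The projection $V\to\mathcal A$ is the Albanese map, and $\prod F_i$ has no vector fields. So $G$ acts diagonally on $\mathcal A\times\prod F_i$. Write its action on $\mathcal A$ as $g(a)=g_0(a)+c_g$, where $g_0$ respects the group law and $c_g\in\mathcal A(K')$. Put $N=|G|$ and $b=\sum_{h\in G}c_h$. Summing $c_{gh}=g_0(c_h)+c_g$ over $h$ gives $Nc_g=b-g_0(b)$. It follows that the map $a\mapsto(N+1)a-b$ commutes with $G$.

The product of this map with the identity of $\prod F_i$ descends to $X_K$. This gives a dominant rational self-map of $X$ of degree $(N+1)^{2\dim\mathcal A}$. It is a morphism, because $X$ is smooth and has no rational curves \cite[\S1.1]{KM98}. It is \'etale because $K_X$ is trivial, so it has degree one because $X$ is simply connected. Thus $\mathcal A=0$. Finally $d\ne2$ by \cite{MM83}.
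\end{proof}

\begin{lemma}\label{base}
The base $Y$ of a fibration is $\Q$-factorial, and no divisor of $X$ is mapped into a subset of codimension two of $Y$. The kernel of $N^1(X)\to N^1(F)$ is $f^*N^1(Y)$.
\end{lemma}

\begin{proof}
Let $E$ be a prime divisor which does not dominate $Y$, and let $A$ be an effective ample divisor containing $f(E)$. Both $E$ and $f^*A-E$ are effective, hence nef. So $E$ has degree zero on the curves contracted by $f$. Being semiample, it has a multiple which is the pull-back of an effective Cartier divisor, necessarily with support $f(E)$. This proves the first sentence.

The kernel is a rational subspace. By Lemma \ref{noabelian}, a divisor in it has a multiple which is trivial on $X_K$. That multiple is linearly equivalent to a combination of divisors $E$ as above.
\end{proof}

In particular, if $A$ is ample on $Y$, the smallest face of $\Nef(X)$ containing $f^*A$ is $f^*\Nef(Y)$.

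\begin{proposition}\label{finite}
The manifold $X$ has finitely many fibrations. If $\Nef(X)$ is rational polyhedral, it has at most $n/3$ facets, and $\rho(X)\le n/3$.
\end{proposition}

\begin{proof}
Let $Z_d\subseteq N^1(X)_\C$ be the algebraic set defined by the equations $x^{n-d+1}\cdot y_1\cdots y_{d-1}=0$ for all classes $y_i$. If $f$ has relative dimension $d<n$, then $f^*N^1(Y)_\C\subseteq Z_d$. Let $A$ be ample on $Y$. Differentiating the equations at $f^*A$, we see that a real tangent vector $z$ satisfies
\[
z\cdot H^{d-1}\cdot F=z^2\cdot H^{d-2}\cdot F=0.
\]
So $z|_F=0$ by the Hodge index theorem, and $z\in f^*N^1(Y)$ by Lemma \ref{base}. Hence $f^*N^1(Y)_\C$ is an irreducible component of $Z_d$. This subspace determines the contracted curves, and therefore $f$. Finiteness follows.

Now let $\Nef(X)$ be rational polyhedral, and let the linear form $\ell$ define a facet. A rational point of the relative interior of the facet gives a fibration with $f^*N^1(Y)=\{\ell=0\}$. As $x^{n-d+1}=0$ on this hyperplane, $\ell^d$ divides the polynomial $x^n$. Since $d\ge3$, there are at most $n/3$ facets. There are at least $\rho(X)$ of them, because the cone contains no line.
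\end{proof}

\section{Positivity of the twisted cotangent bundle}\label{sec:cot}

In this section $X$ is any strict Calabi-Yau manifold, and it may contain rational curves. Our goal is the following.

\begin{theorem}\label{short}
Let $\alpha$ be a nef class with $n/2<\nu(\alpha)<n$. Put $L_t=\alpha+tH$ and $M_t=L_t/(L_t^n)^{1/n}$. Along some sequence $t\to0^+$, there are non-zero pseudoeffective divisors $D_t$ such that $D_t\cdot M_t^{n-1}$ stays bounded.
\end{theorem}

Let $\pi\colon\P\to X$ be the bundle of lines in $T_X$ and let $\zeta=c_1(\cO_\P(1))$. Thus $\pi_*\cO_\P(m)=S^m\Omega_X$ and $K_{\P/X}=\cO_\P(-n)$. We omit $\pi^*$ from the notation. For an ample class $L$ put
\begin{gather*}
s(L)=\inf\{s\ge0\mid\zeta+sL\text{ is pseudoeffective}\},\\
\varepsilon(L)=\frac{c_2(X)\cdot L^{n-2}}{L^n},\qquad
\delta(L)=\inf_D\frac{D\cdot L^{n-1}}{L^n},
\end{gather*}
where $D$ runs over the non-zero pseudoeffective divisors. These functions are homogeneous of degrees $-1,-2,-1$. They are continuous, as one sees by comparing a class near $L$ with $(1\pm\eta)L$ in the nef order.

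The idea is as follows. If the divisors $D_t$ do not exist, then $\varepsilon(L_t)$ grows more slowly than $1/t$. Being a rational function of $t$, it is then bounded. This forces $\zeta+cL_t$ to have almost the largest possible volume, for a fixed $c$. Such a volume in turn prevents the Ricci-flat metrics in $L_t$ from degenerating to $\alpha$.

We begin with a bound on sections. Let $A$ be a large multiple of an ample divisor, and let $X=X_n\supset\dots\supset X_1$ be a flag cut out by general members of $|A|$. By \cite{Fle84}, $\Omega_X|_{X_1}$ is semistable of degree zero. The same then holds for the restriction of $\mathcal E=S^j\Omega_X$ or $S^jT_X$. The restriction sequences give, by induction on $i$,
\begin{equation}\label{h0}
h^0(X_i,\mathcal E(kA))\le\rk\mathcal E\cdot A^n\binom{k+i}{i}\quad(k\ge0),
\end{equation}
and there are no sections for $k<0$.

\begin{lemma}\label{diagonal}
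For every ample class $L$ we have $s(L)\le6(L^n)^{-1/n}$.
\end{lemma}

\begin{proof}
We may take $L=A$ as above. The space of sections of $kA\boxtimes kA$ on $X\times X$ has dimension asymptotic to $(k^nA^n/n!)^2$. Put $J=\lceil k(A^n)^{1/n}/3\rceil$. By (\ref{h0}), vanishing to order $J$ along the diagonal imposes at most
\[
\sum_{j<J}h^0(S^j\Omega_X(2kA))\le\binom{J+n-1}{n}A^n\binom{2k+n}{n}
\sim\Bigl(\frac23\Bigr)^n\Bigl(\frac{k^nA^n}{n!}\Bigr)^2
\]
conditions. So for large $k$ some non-zero section has order $j\ge J$ along the diagonal. Its leading term is a non-zero section of $S^j\Omega_X(2kA)$, whence $s(A)\le2k/j$.
\end{proof}

\begin{lemma}\label{multiplier}
Let $\beta$ be a nef class on $X$, let $R$ be a closed positive current in $\zeta+\beta$, and let $m$ be a positive integer. Suppose that for some ample class $L$
\[
m\binom{m+n-1}{m}\,\beta\cdot L^{n-1}<\delta(L)\,L^n.
\]
Then the multiplier ideal $\cJ(mR)$ is trivial over the complement of an algebraic subset $Z\subset X$ of codimension at least two.
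\end{lemma}

\begin{proof}
Again we may take $L=A$. Consider
\[
\cG=\pi_*\bigl(\cO_\P(m)\otimes\cJ(mR)\bigr)\subseteq S^m\Omega_X.
\]
By the Ohsawa--Takegoshi and Fubini theorems, the multiplier ideal commutes with restriction to almost every fiber of $\pi$, and to $\P_B=\pi^{-1}(B)$ for almost every curve $B=X_1$. The direct image commutes with these general restrictions too. On a fiber $\P^{n-1}$, Nadel vanishing shows that $\cO(m)\otimes\cJ(mR)$ is $0$-regular, hence globally generated. So $\cG\ne0$.

We use the positivity theorem of \cite{PT18} and \cite[Theorem 21.1]{HPS18}. For a projective surjection $g\colon U\to B$ of complex manifolds and a line bundle $(M,h)$ with semipositive curvature current, it gives $g_*(K_{U/B}\otimes M\otimes\cJ(h))$ a canonical semipositively curved singular metric.

The class $\zeta$ is nef on $\P_B$ by semistability. Hence, for every $\eta>0$, the bundle $\cO_{\P_B}(m+n)$ has a metric with multiplier ideal $\cJ(mR|_{\P_B})$ and curvature at least $-\theta$, where $\theta$ is a smooth form on $B$ in the class $m\beta+\eta L$. Apply the theorem locally on $B$, after twisting by a potential of $\theta$. We obtain a metric on $\cG|_B$ with curvature at least $-\theta$. Taking determinants and letting $\eta\to0$, the divisor class $D=-c_1(\cG)$ satisfies
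\[
D\cdot L^{n-1}\le m\,(\rk\cG)\,\beta\cdot L^{n-1}<\delta(L)L^n.
\]

Since $K_X$ is pseudoeffective, every quotient of $\Omega_X^{\otimes m}$ has pseudoeffective determinant \cite{CP19}. So $D=c_1(S^m\Omega_X/\cG)$ is pseudoeffective, and $D=0$ by the definition of $\delta$. By stability, $\cG=S^m\Omega_X$ outside a subset $Z$ of codimension at least two. As $\cO_\P(m)$ is relatively generated, the ideal is trivial over $X\setminus Z$.
\end{proof}

\begin{proposition}\label{estimates}
There is a constant $C_0=C_0(n)$ with the following property. If $L$ is ample, $s>s(L)$ and $\delta(L)>C_0s$, then $\varepsilon(L)\le4n^4s^2$, and for every $c>0$
\begin{equation}\label{volume}
\vol(\zeta+cL)\ge\binom{2n-1}{n}L^n\Bigl(c^n-\varepsilon(L)(c+2ns)^{n-2}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put $m=4n^2$ and $C_0=m\binom{m+n-1}{m}$. By continuity and homogeneity, we may take $s$ and $c$ rational and $L=A$. The class $\zeta+sL$ is big, so it contains an effective $\Q$-divisor $\Delta$. By Lemma \ref{multiplier}, $\cJ(m\Delta)$ is trivial over some $X\setminus Z$. There $\Delta$ has multiplicity less than $(2n-1)/m<1/(2n)$ at every point. Choose the flag so that the surface $S=X_2$ meets $Z$ in a finite set.

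\emph{Nefness on $S$.} Let $\Gamma\to S$ be a non-constant map from a smooth projective curve, and put $\mu=-\mu_{\min}(\Omega_X|_\Gamma)\ge0$. Since the degree is zero, $\mu_{\max}(\Omega_X|_\Gamma)\le(n-1)\mu$. We claim that $\mu\le2sL\cdot\Gamma$.

Suppose $\mu>0$ and fix a small $\eta>0$. After replacing $\Gamma$ by a finite cover, which does not change the claim, we can lift it to $\P$ so that
\[
-\mu\le\zeta\cdot\Gamma\le-(1-\eta)\mu.
\]
The bundle $\Omega_\P$ is an extension of $\Omega_{\P/X}\subset\Omega_X\otimes\cO_\P(-1)$ by $\Omega_X$. Thus $\mu_{\max}(\Omega_\P|_\Gamma)\le n\mu$. Let $j\Delta$ be integral, and let $i<j/(2n)$ be its multiplicity at a general point of the image of $\Gamma$. The $i$-jet of its equation is a non-zero section of $S^i\Omega_\P\otimes\cO(j\Delta)$ on $\Gamma$. Therefore
\[
0\le in\mu+j(\zeta+sL)\cdot\Gamma\le j\bigl(sL\cdot\Gamma-(\tfrac12-\eta)\mu\bigr),
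\]
and the claim follows.

Consequently, with $u=2ns$, the $\Q$-twisted bundles $\Omega_X\langle uL\rangle$ and $T_X\langle uL\rangle$ are nef on $S$. The inequality $c_2\le c_1^2$ for nef bundles gives $\varepsilon(L)\le n^2u^2=4n^4s^2$.

\emph{The volume.} Let $\mathcal E=S^j\Omega_X$, let $r=\rk\mathcal E$, and put
\[
e_i(k)=h^0(X_i,\mathcal E(kL))-h^1(X_i,\mathcal E(kL)).
\]
For $i\ge2$ this vanishes when $k\ll0$. The restriction sequence gives $e_i(k)\ge e_i(k-1)+e_{i-1}(k)$. Hence
\begin{equation}\label{sum}
h^0(X,\mathcal E(kL))\ge\sum_{l\le k}\binom{k-l+n-3}{n-3}e_2(l).
\end{equation}

If $l<-u(j+n)$, then $H^1(S,K_S\otimes S^jT_X(-lL))=0$ by Kodaira vanishing on the bundle of rank one quotients of $T_X|_S$. By Serre duality, $e_2(l)\ge0$ for these $l$.

For $-u(j+n)\le l\le cj$ we write $e_2=\chi-h^2$. We bound $h^2$ by Serre duality and (\ref{h0}). We compute $\chi$ by Riemann--Roch, using $\operatorname{ch}_2(\mathcal E)=-r\frac{j(j+n)}{n(n+1)}c_2(X)$. Uniformly in this range, we get
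\[
e_2(l)\ge rL^n\Bigl(\frac{\max(l,0)^2}{2}-\frac{j^2\varepsilon(L)}{n(n+1)}-O(j)\Bigr).
\]
Substituting in (\ref{sum}), with $k=cj$ and $j$ large and divisible, gives
\[
h^0(X,\mathcal E(cjL))\ge\frac{rj^nL^n}{n!}\Bigl(c^n-\frac{n-1}{n+1}\,\varepsilon(L)(c+u)^{n-2}-o(1)\Bigr).
\]
Since $r\sim j^{n-1}/(n-1)!$ and $\dim\P=2n-1$, this implies (\ref{volume}).
\end{proof}

The next statement bounds the same volume from above.

\begin{proposition}\label{gap}
Let $\alpha\ne0$ be a nef class with $\alpha^n=0$, and put $L_t=\alpha+tH$. Suppose that $\delta(L_t)\to\infty$ as $t\to0^+$. Then, for each $c>0$ and all sufficiently small $t>0$,
\[
\vol(\zeta+cL_t)<\Bigl(1-\frac1{4n}\Bigr)\binom{2n-1}{n}c^nL_t^n.
\]
\end{proposition}

\begin{proof}
Suppose that the inequality fails along a sequence $t\to0$. Below, $C$ denotes constants independent of $t$.

Let $\omega\in H$ and $\omega_t\in L_t$ be the Ricci-flat K\"ahler metrics. Put $\kappa_t=(L_t^n/H^n)^{1/n}$ and $\widetilde\omega_t=\omega_t/\kappa_t$. Then $\kappa_t\to0$ and $\widetilde\omega_t^n=\omega^n$. Fix a smooth form $\theta\in\alpha$, and write $\omega_t=\theta+t\omega+dd^c\varphi_t$ with $\sup\varphi_t=0$. The functions $\varphi_t$ are bounded in $L^1$. We give $X$ the probability measure $\omega^n/H^n$.

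\emph{A large contact set.} A K\"ahler metric $\omega'$ gives the form $\vartheta(\omega')=dd^c\log|v|^2_{\omega'}$ in the class $\zeta$. Put $\vartheta_t=\vartheta(\omega_t)+c\omega_t$. Its class is big by assumption. Let $u_t$ be the largest non-positive $\vartheta_t$-plurisubharmonic function, and let $\Sigma_t=\{u_t=0\}$. The contact set formula \cite{Ber09,DNT21} says that
\[
\vartheta_t\ge0\ \text{ on }\Sigma_t,\qquad\vol(\zeta+cL_t)=\int_{\Sigma_t}\vartheta_t^{2n-1}.
\]
In the splitting given by the Chern connection, $\vartheta_t$ is the sum of the fiberwise Fubini--Study form $\sigma_t$ and of a horizontal form. The $\omega_t$-trace of the latter is $nc$, because $\omega_t$ is Ricci-flat. By the arithmetic-geometric mean inequality,
\[
\vartheta_t^{2n-1}\le\binom{2n-1}{n}c^n\,\sigma_t^{n-1}\wedge\omega_t^n\quad\text{on }\Sigma_t.
\]
So $\Sigma_t$ has measure at least $1-1/(4n)$ for the probability measure $\sigma_t^{n-1}\wedge\omega^n/H^n$. The points of $X$ over which $\Sigma_t$ has fiber measure at least $1-1/(2n)$ therefore form a set of measure at least $1/2$. We choose such a point $x_t$ with $\varphi_t(x_t)\ge-C$.

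\emph{A lower bound.} The function
\[
w_t=u_t+\log\frac{|v|^2_{\widetilde\omega_t}}{|v|^2_\omega}+c\varphi_t
\]
is plurisubharmonic with respect to $\vartheta(\omega)+c(\theta+t\omega)$. We claim that $\sup_\P w_t\ge-C$.

Choose coordinates on $T_{X,x_t}$ such that $|y|^2_{\widetilde\omega_t}=\sum|y_i|^2$ and $|y|^2_\omega=\sum e^{-\ell_i}|y_i|^2$. Then $\sum\ell_i=0$. The images of the set $\{\sum\ell_i|y_i|^2\ge0\}$ under the $n$ cyclic permutations of the coordinates cover the fiber. So this set has measure at least $1/n$, and it meets $\Sigma_t$. Let $y$ represent a point of the intersection, with $\sum|y_i|^2=1$.

The function $g=u_t+\log|\cdot|^2_{\widetilde\omega_t}$ is plurisubharmonic on $T_{X,x_t}\setminus\{0\}$. For $a\in\R$ put
\[
\Phi(a)=\sup_{\operatorname{Re}\tau=a}g\bigl(e^{\tau\ell_1/2}y_1,\dots,e^{\tau\ell_n/2}y_n\bigr).
\]
We have $\Phi(a)\le\log\sum e^{a\ell_i}|y_i|^2$, and both sides vanish at $a=0$. By the three lines theorem $\Phi$ is convex. Hence
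\[
\Phi(1)\ge\lim_{a\to0^-}\frac{\Phi(a)}{a}\ge\sum\ell_i|y_i|^2\ge0.
\]
The vectors occurring in $\Phi(1)$ have $\omega$-norm one. Thus $\sup w_t\ge c\varphi_t(x_t)$, which proves the claim.

\emph{Passage to the limit.} Put $\overline w_t=w_t-\sup w_t$. Since $u_t\le0$ and $\varphi_t\le0$, the claim gives
\begin{equation}\label{compare}
\overline w_t\le\log\bigl(|v|^2_{\widetilde\omega_t}/|v|^2_\omega\bigr)+C.
\end{equation}
A subsequence of $\overline w_t$ converges in $L^1$ to a function $w$, and $\vartheta(\omega)+c\theta+dd^cw$ is a positive current in $\zeta+c\alpha$. We have $\alpha\cdot L_t^{n-1}\le L_t^n$ and $\delta(L_t)\to\infty$. So Lemma \ref{multiplier} applies with $m=2n$, and $e^{-2nw}$ is locally integrable over some $X\setminus Z$, with $Z$ of codimension at least two. By the semicontinuity theorem of Demailly and Koll\'ar \cite[Theorem 0.2]{DK01}, $e^{-(2n-1)\overline w_t}$ then converges in $L^1_{\rm loc}$ over $X\setminus Z$. By (\ref{compare}), the functions
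\[
I_t(x)=\int_{\pi^{-1}(x)}\bigl(|v|^2_\omega/|v|^2_{\widetilde\omega_t}\bigr)^{2n-1}\vartheta(\omega)^{n-1}
\]
are bounded in $L^1_{\rm loc}(X\setminus Z)$.

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\widetilde\omega_t$ with respect to $\omega$ at $x$, and let $z_i$ be corresponding $\omega$-orthonormal coordinates. Recall that $\prod\lambda_i=1$. The part of the fiber where $\lambda_i|z_i|^2\le\lambda_n|z_n|^2$ for all $i$ has measure at least $\lambda_n^n/C$. On it the integrand is at least $(n\lambda_n)^{1-2n}$. Therefore
\[
CI_t(x)\ge\lambda_n^{1-n}\ge\lambda_1.
\]
So $\widetilde\omega_t$ is bounded in $L^1_{\rm loc}(X\setminus Z)$, and $\omega_t=\kappa_t\widetilde\omega_t$ tends to zero there. A weak limit of the $\omega_t$ on $X$ is then a closed positive $(1,1)$-current in $\alpha$ supported on $Z$. Such a current vanishes, contradicting $\alpha\ne0$.
\end{proof}

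\begin{proof}[Proof of Theorem \ref{short}]
Suppose the contrary, so that $\delta(L_t)(L_t^n)^{1/n}\to\infty$. Put $a=n-\nu(\alpha)$ and $s_t=\max\{2s(L_t),1\}$. By Lemma \ref{diagonal}, $s_t=O(t^{-a/n})$ and $\delta(L_t)/s_t\to\infty$. Thus Proposition \ref{estimates} applies for small $t$, and $\varepsilon(L_t)=O(t^{-2a/n})$. Now $2a/n<1$ and $\varepsilon(L_t)$ is a rational function of $t$. It is therefore bounded near $t=0$.

If $s_t>1$, then $\zeta+\frac14s_tL_t$ is not pseudoeffective. Inequality (\ref{volume}) with $c=s_t/4$ then gives $s_t^2\le C(n)\varepsilon(L_t)$. So $s_t$ is bounded as well. We can now fix $c$ so large that
\[
\varepsilon(L_t)(c+2ns_t)^{n-2}\le c^n/(4n)
\]
for all small $t$. Then (\ref{volume}) contradicts Proposition \ref{gap}.
\end{proof}

\section{Rationality of the nef boundary}

We prove Theorem \ref{structure} by induction on the dimension. A general point of a non-linear piece of the nef boundary has numerical dimension greater than $n/2$, unless the intersection form is a power of a quadratic form. Our first lemma shows that such a piece comes from the fibers of a fibration. By induction these fibers are of quadratic type, which the second lemma rules out.

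\begin{lemma}\label{seen}
Let $X$ be a strict Calabi-Yau manifold without rational curves, and let $\alpha$ be a nef class with $n/2<\nu(\alpha)<n$. Then there is a fibration with $\dim Y>0$ and $\alpha^d\cdot F=0$.
\end{lemma}

\begin{proof}
Take $D_t$ and $M_t$ from Theorem \ref{short}. The divisors $D_t$ are nef. By Siu's criterion there is a constant $C$ such that $CM_t-D_t$ is big, hence ample. So all the numbers $D_t^k\cdot M_t^{n-k}$ are bounded.

Suppose that $D_t$ is ample along a subsequence. Since $D_t^n\ge1$, Siu's criterion also makes $C'D_t-M_t$ ample, for a constant $C'$. Hence $c_2(X)\cdot M_t^{n-2}\asymp c_2(X)\cdot D_t^{n-2}$. The latter is a positive integer. It is also bounded, because ample divisors $D$ with bounded $D^n$ and $K_X\cdot D^{n-1}$ have finitely many Hilbert polynomials \cite{KMa83}. On the other hand, with $a=n-\nu(\alpha)$,
\[
c_2(X)\cdot M_t^{n-2}=\varepsilon(L_t)(L_t^n)^{2/n}\asymp t^{e+2a/n}
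\]
for some integer $e$. As $0<2a/n<1$, this tends to $0$ or to $\infty$, a contradiction.

By Proposition \ref{finite}, we may therefore assume that all the $D_t$ define the same fibration, with $\dim Y>0$. Write $D_t^{n-d}\equiv b_tF$. The number $D_t^{n-d}\cdot H^d$ is a positive integer, so $b_t\ge1/(H^d\cdot F)$. Hence $M_t^d\cdot F$ is bounded. It follows that $L_t^d\cdot F=(L_t^n)^{d/n}M_t^d\cdot F$ tends to zero.
\end{proof}

\begin{lemma}\label{noquadric}
Let $X$ be a strict Calabi-Yau manifold without rational curves, and let $f\colon X\to Y$ be a fibration with $\dim Y>0$. There is no rational quadratic form $q$ on $N^1(X)$ with all of the following properties:
\begin{itemize}
\item[(a)] $d$ is even and $x^d\cdot F$ is proportional to $q(x)^{d/2}$;
\item[(b)] every rational zero of $q$ restricts to zero on $F$;
\item[(c)] for some nef class $\alpha$, the form $q$ generates the ideal of rational polynomials vanishing at $\alpha$.
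\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $q$ exists, and choose its sign so that $q(H)>0$. It descends to $W=N^1(X)/f^*N^1(Y)\subseteq N^1(F)$, where it has no non-trivial rational zero. It is irreducible over $\Q$ by (c), so $\dim W\ge2$. By the Hodge index theorem on $F$, its signature is $(1,\dim W-1)$.

Let $\cC\subset W$ be the component of $\{q>0\}$ containing $H$. By Proposition \ref{nefpsef} for $F$, it consists of the classes which are ample on $F$. Each of them lifts to a big class on $X$, hence to an ample one.

Since $Y$ is $\Q$-factorial, for $q(x)\ne0$ we can define
\[
h(x)=\frac{f_*(x^{d+1})}{(d+1)\,x^d\cdot F}\in N^1(Y),\qquad p(x)=x-f^*h(x).
\]
These are rational maps, defined over $\Q$ and homogeneous of degree one. We have $h(x+f^*y)=h(x)+y$, so $p(x)$ depends only on the image of $x$ in $W$. If $x$ is ample, then $f^*h(x)$ is pseudoeffective, hence nef. We shall use $p$ to construct a second fibration.

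\emph{An inequality.} Let $A$ be very ample on $X$. We claim that there is a constant $C_A$ such that
\begin{equation}\label{height}
p(x)\cdot A^{n-1}\ge-C_A\,q(x,N)\,q(N)^{d/2-1}
\end{equation}
for all $x\in\cC$ and all divisors $N$ on $X$ with image in $\cC$.

Let $\Gamma$ be a general complete intersection curve of class $A^{n-1}$. By Lemma \ref{base}, it maps into the open set over which $Y$ is smooth and $f$ is flat. So $X\times_Y\Gamma$ is integral. Let $X'\to\Gamma$ be a resolution of it which leaves the general fiber $F'$ unchanged. The inclusion $\Gamma\subset X$ gives a section $\Sigma\subset X'$. Choose $b\ge0$ at least equal to the maximal slope of the conormal bundle of $\Sigma$.

We may assume that $x$ is a rational ample class on $X$. By the projection formula,
\[
\tau_0:=f^*h(x)\cdot\Gamma=\frac{(x|_{X'})^{d+1}}{(d+1)\,x^d\cdot F}>0.
\]
For rational $0<\tau<\tau_0$, the class $x-\tau F'$ is big on $X'$ by Siu's criterion. Let $E$ be an effective divisor in a multiple $k(x-\tau F')$, and let $j$ be its multiplicity along $\Sigma$. The leading term of its equation along $\Sigma$ gives
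\[
k(x\cdot\Gamma-\tau)+jb\ge0.
\]
On a general fiber, $E|_{F'}$ has a point of multiplicity at least $j$. Since $K_{F'}$ is trivial, $mN|_{F'}$ is ample and free for some $m$ depending only on $d$ \cite{AS95}. Thus $j\le k\,x\cdot(mN)^{d-1}\cdot F$. Letting $\tau\to\tau_0$, we obtain
\[
p(x)\cdot\Gamma\ge-bm^{d-1}\,x\cdot N^{d-1}\cdot F.
\]
By (a), this is (\ref{height}).

\emph{The map $h$ is linear.} By (\ref{height}) with $N=H$, the nef classes $f^*h(\alpha+tH)$ have bounded degree as $t\to0^+$. So they are bounded. Write a rational coordinate of $h$ in lowest terms as $R/q^e$. If $e>0$, then $R(\alpha)\ne0=q(\alpha)$ by (c), and this coordinate is unbounded. Hence $h$ is a polynomial map, and it is linear by homogeneity. In particular (\ref{height}) extends to $\overline\cC$.

\emph{The classes in $p(\overline\cC)$ are nef.} Consider the lattice in $W$ given by the divisors of $X$. Since $q$ has no non-trivial rational zero, the isometries of this lattice which preserve $\cC$ act cocompactly on the hyperbolic space $\cC\cap\{q=q(H)\}$ \cite{BHC62}. Let $x\in\partial\cC$ be non-zero. Choose points $N$ of the orbit of $H$ which go to infinity within bounded distance of a geodesic ray ending at $x$. Then $q(N)=q(H)$ and $q(x,N)\to0$. By (\ref{height}), $p(x)\cdot A^{n-1}\ge0$ for all very ample $A$, hence for all ample classes.

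For $\eta>0$, the function $\lambda\mapsto(\eta H+\lambda p(x))^n$ is therefore non-decreasing as long as $\eta H+\lambda p(x)$ is ample. By Proposition \ref{nefpsef}, this class stays ample for all $\lambda\ge0$. So $p(x)$ is nef. By convexity the same holds for all $x\in\overline\cC$.

\emph{Conclusion.} We have shown that $p(\overline\cC)=\Nef(X)\cap\ker h$. This is a proper face of $\Nef(X)$, because the non-zero linear map $f^*h$ preserves the nef cone. The rational class $p(H)$ lies in its relative interior. It defines a fibration $g\colon X\to Y'$ such that $\Nef(Y')$ is isomorphic to $\overline\cC$ over $\Q$. Thus $\rho(Y')\ge2$, and every non-zero nef $\Q$-divisor on $Y'$ is ample.

By \cite[Theorem 0.2]{Amb05}, there is a klt pair $(Y',B)$ with $K_{Y'}+B\sim_\Q0$. Recall that $Y'$ is $\Q$-factorial. If $B\ne0$, the contraction of a $K_{Y'}$-negative extremal ray provides a non-zero nef non-ample divisor, which is impossible. So $mK_{Y'}\sim0$ for some $m>0$.

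Put $e=\dim Y'$. A generator of $mK_{Y'}$ pulls back to a non-zero section of $(\Omega_X^e)^{\otimes m}$. By Lemma \ref{base} it is defined outside codimension two, hence everywhere. By the Bochner principle it is parallel. At a general point it is the $m$-th power of a decomposable $e$-form. The kernel of that form is then invariant under the holonomy group $SU(n)$. As $0<e<n$, this is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
We have $n\ge3$ by \cite{MM83}. By Proposition \ref{finite}, $X$ is of type (P) whenever its nef cone is rational polyhedral. So we may assume $\rho(X)\ge2$.

Suppose first that $x^n$ is proportional to a power of a rational quadratic form $q$. By the Fujiki relation, this includes the hyperk\"ahler case. Normalize $q(H)>0$. The signature is $(1,\rho(X)-1)$ by the Hodge index theorem, and the ample cone is a component of $\{q>0\}$ by Proposition \ref{nefpsef}. If $q$ has no non-trivial rational zero, then $\rho(X)\le4$ by Meyer's theorem \cite{Ser73}, and $X$ is of type (Q). If it has one and $\rho(X)=2$, the nef cone is rational polyhedral. If it has one and $\rho(X)\ge3$, there are infinitely many rational extremal rays, hence infinitely many fibrations. This contradicts Proposition \ref{finite}.

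Suppose now that $x^n$ is not of this form, so that $X$ is strict. Let $\mathcal H$ be the union of the finitely many rational hyperplanes contained in $\mathcal N_X$. If $\mathcal B_X\subseteq\mathcal H$, the ample cone is a component of the complement of $\mathcal H$, and we are done.

Otherwise $\mathcal B_X\setminus\mathcal H$ has Hausdorff dimension $\rho(X)-1$. So it contains a point $\alpha$ lying on none of the countably many subvarieties of codimension at least two defined over $\Q$. The ideal of rational polynomials vanishing at $\alpha$ is then generated by an irreducible factor $\phi$ of $x^n$, and $\deg\phi\ge2$.

Let $a$ be the multiplicity of $\phi$ in $x^n$. Our assumption gives $0<2a<n$. The derivative of $\phi$ in the direction $H$ is non-zero, since $\phi(H)\ne0$. It has smaller degree than $\phi$, so it does not vanish at $\alpha$. Thus $(\alpha+tH)^n\asymp t^a$, that is, $\nu(\alpha)=n-a$. By Lemma \ref{seen}, there is a fibration $f$ with $\dim Y>0$ and $\alpha^d\cdot F=0$. Choose one with $d$ minimal.

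Consider the cover $V=F_1\times\dots\times F_k$ of (\ref{split}). By induction, each $F_i$ is of type (P) or (Q). For $x\in N^1(X)$, let $x_i\in N^1(F_i)$ be the components of its pull-back to $V$. The set $I=\{i\mid\alpha_i\text{ is not ample}\}$ is non-empty.

Let $i\in I$. If $F_i$ were of type (P), a facet containing $\alpha_i$ would give a rational linear form vanishing at $\alpha$ and not at $H$. This is impossible. So $F_i$ is of type (Q), with quadratic form $q_i$. The non-zero form $x\mapsto q_i(x_i)$ vanishes at $\alpha$, so it is proportional to $\phi$.

We claim that $I=\{1,\dots,k\}$. The group $G$ permutes the factors and fixes the pull-backs of $\alpha$ and $H$. So it fixes the semiample class $\sum_{i\notin I}H_i$. Summing the translates of an effective divisor in a multiple of this class, we get a divisor which descends to $X_K$. Let $E$ be its closure in $X$, and let $A$ be ample on $Y$. The semiample divisor $E+f^*A$ defines a fibration through which $f$ factors. Its general fibers are the images of $\prod_{i\in I}F_i\times\{\mathrm{point}\}$, and $\alpha$ is not big on them. The minimality of $d$ proves the claim.

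It follows that $x^d\cdot F$ is proportional to $\phi(x)^{d/2}$. Also, a rational zero $x$ of $\phi$ has $x_i=0$ for all $i$. So $q=\phi$ contradicts Lemma \ref{noquadric}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
All the hypotheses pass to the universal cover, and rational curves descend from it. So suppose that $X$ is simply connected and has no rational curves.

If $X$ is irreducible and $\rho(X)>n/3$, it is of type (Q). This is incompatible with each of the conditions in Theorem \ref{main}, which is therefore proved.

In general, every factor of $X$ has dimension at least three. So $X$ is irreducible if $n\le5$. In cases (i) and (ii) of the corollary we have $\rho(X)\ge2>n/3$, and Theorem \ref{main} applies. Finally, by Theorem \ref{structure}, the Picard number of each factor is at most its dimension. Hence $\rho(X)\le n$, which proves (iii).
\end{proof}

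\section{On the general existence conjecture}\label{sec:last}

We end by explaining what separates these results from the existence of rational curves on all Calabi-Yau manifolds.

\begin{proposition}
The following statements are equivalent:
\begin{itemize}
\item[(i)] every Calabi-Yau threefold contains a rational curve;
\item[(ii)] every Calabi-Yau sixfold with a non-zero nef non-ample divisor contains a rational curve.
\end{itemize}
\end{proposition}

\begin{proof}
If a threefold $Z$ violates (i), then $Z\times Z$ violates (ii). Conversely, assume (i), and let $X$ be the universal cover of a sixfold violating (ii). It has no factor of dimension two or three, so it is irreducible. It is then of type (P), with at least two facets. By (i) and Lemma \ref{noabelian}, all its fibrations have $d\ge4$. The proof of Proposition \ref{finite} gives $n\ge8$, a contradiction.
\end{proof}

Finally, suppose that there are Calabi-Yau manifolds without rational curves, and let $X$ be a simply connected one of the least possible dimension. By Lemma \ref{noabelian}, it has no fibration with a base of positive dimension. By Proposition \ref{nefpsef} and Theorems \ref{abundance} and \ref{structure}, it has the following properties:
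\begin{itemize}
\item[(i)] $X$ is irreducible, and every non-zero pseudoeffective divisor on it is ample;
\item[(ii)] if $n$ is odd, then $b_2(X)=1$;
\item[(iii)] if $n$ is even, then either $\rho(X)=1$, or $X$ is of type (Q) and $\rho(X)\le4$.
\end{itemize}

\end{document}
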